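\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\F{\mathcal F}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\less{\lesssim}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Multilinear Local T(b) Theorem]{A Multilinear Local T(b) Theorem for Singular Integrals with Dini Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

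\begin{abstract}
We prove a local Tb theorem for multilinear singular integrals with Dini kernels and measures of polynomial growth. The test functions need only be bounded in $L^1$, and they are tested on an arbitrarily small fixed portion of each cube. As a consequence, Hart's bilinear Tb theorem holds in every degree of multilinearity under the Dini condition, and we show that it fails for every modulus of continuity that is not Dini. We also extend the local Tb theorem of Mirek-Thiele from perfect dyadic models to Calder\'on-Zygmund kernels.
\end{abstract}

\maketitle

\section{Introduction}

A testing theorem reduces the boundedness of a singular integral to its behavior on a few functions. The first one was the T1 theorem of David-Journ\'e \cite{DJ}. McIntosh-Meyer \cite{McM} and David-Journ\'e-Semmes \cite{DJS} replaced the constant function by accretive and para-accretive functions, Christ \cite{Chr} let the test function vary with the cube, and Nazarov-Treil-Volberg \cite{NTV} treated non-doubling measures. Multilinear T1 theorems are due to Christ-Journ\'e \cite{CJ} and Grafakos-Torres \cite{GT}. Our starting point is the following theorem of Hart \cite{Hart}.

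\medskip
\noindent{\bf Bilinear Tb Theorem.} A bilinear singular integral operator $T$ with H\"older continuous kernel, associated to para-accretive functions $b_0,b_1,b_2$, is bounded on products of Lebesgue spaces exactly when it has the weak boundedness property and $T(b_1,b_2)$, $T^{*1}(b_0,b_2)$, $T^{*2}(b_1,b_0)$ belong to $BMO$.
\medskip

Martikainen-Vuorinen \cite{MV} later proved a bilinear Tb theorem for measures of polynomial growth. Their test functions are global, bounded, and accretive on all cubes. The modulus of continuity $\omega$ of their kernel satisfies $\int_0^1\omega(t)(1+\log\frac1t)^\alpha\frac{dt}t<\infty$ with $\alpha=1$. For T1 theorems the best exponent was for a long time $\alpha=1/2$; see \cite{Fig,DYY,GH,AMV}. Li \cite{Li} has recently reached the Dini condition $\alpha=0$ in the linear T1 theorem for Lebesgue measure. Our first result identifies the moduli for which Hart's theorem is true. The terminology is explained in Section \ref{s:prelim}.

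\begin{theorem}\label{t:global}
Let $m\geq1$, let $\omega$ be a Dini modulus, and let $T$ be an $m$-linear singular integral operator with an $\omega$-kernel, associated to para-accretive functions $b_0,\dots,b_m$ on $\R^n$. Then $T$ has a bounded extension $L^{p_1}\times\dots\times L^{p_m}\to L^p$ whenever
\begin{equation}\label{Holder}
1<p_1,\dots,p_m<\infty,\qquad \frac1p=\frac1{p_1}+\dots+\frac1{p_m},
\end{equation}
if and only if $T$ has the weak boundedness property and $T^{*j}((b_i)_{i\neq j})\in BMO$ for $j=0,\dots,m$. If $\omega$ is not Dini, these conditions do not imply boundedness, for any $m$ and $n$, even when all $b_i=1$.
\end{theorem}

We obtain this from a local theorem. The linear local theory is well developed for H\"older kernels \cite{AHMTT,AY,LM,MMT}. In particular, Hyt\"onen-Nazarov \cite{HN} showed that it is enough to test maximal truncations on $L^q$ functions, $q>1$, outside small exceptional sets. Merlo-Mourgoglou-Puliatti \cite{MMP} have extended this to non-doubling measures on metric spaces. Much less is known for $m\geq2$. The theorems in \cite{GHO,HO} test Littlewood-Paley pieces of the operator, and that of Mirek-Thiele \cite{MT} concerns perfect dyadic models.

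Let $\mu$ be a Radon measure on $\R^n$ with $\mu(B(x,r))\less r^d$, where $0<d\leq n$. For Lebesgue measure, the cubes in the next two theorems are the dyadic cubes. In general they are the doubling cubes of David-Mattila \cite{DM}, or those of any system as in Definition \ref{d:lattice}. Write $\av f_R$ for the $\mu$-average of $f$ on $R$. Write $T^j_t$ for the truncated operator whose output variable is the $j$th one, and $T^j_\sharp=\sup_{t>0}|T_t^j|$. We call $b$ \emph{$A$-nondegenerate on $R$} if
\[
|\av{\phi b}_R|\geq 1/A\quad\text{for some $\phi$ with }|\phi|\leq1\text{ and }\operatorname{Lip}(\phi)\leq1/\ell(R).
\]
This holds if $|\av b_R|\geq1/A$. For Lebesgue measure and large $A$, it holds on every cube if $b$ is para-accretive. Here is the main theorem.

\begin{theorem}\label{t:local}
Let $K$ be an $m$-linear $\omega$-kernel, with $\omega$ Dini, and let $A\geq1$. Suppose that for every cube $Q$ and every $j\in\{0,\dots,m\}$ there are a tuple $b=(b_i)_{i\neq j}$ of functions supported in $Q$ and a Borel set $G\subset Q$, both depending on $Q$ and $j$, such that
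\begin{enumerate}
\item[(i)] $\av{|b_i|}_Q\leq A$ and $\mu(G)\geq\mu(Q)/A$;
\item[(ii)] each $b_i$ is $A$-nondegenerate on every cube $R\subset Q$ that meets $G$;
\item[(iii)] $T^j_\sharp b\leq A$ on $G$.
\end{enumerate}
Then every $T^j_\sharp$ is bounded from $L^{p_1}(\mu)\times\dots\times L^{p_m}(\mu)$ into $L^p(\mu)$ for all exponents in \eqref{Holder}.
\end{theorem}

The hypotheses are also necessary, as $b_i=1_Q$ shows. There is no weak boundedness assumption, and neither the tuples nor the sets $G$ for different $j$ need be related. For $m\geq2$, condition (ii) cannot be weakened to $\av{b_i}_Q=1$: bounded functions with well separated supports satisfy (iii) for every kernel. Theorem \ref{t:local} contains the main theorem of \cite{HN}, by Lemma \ref{l:stop}. It also contains the main theorem of \cite{MV} and removes its weak boundedness hypothesis; see Section \ref{s:app}. We do not treat the metric spaces and singular test measures of \cite{MMP}.

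Mirek-Thiele asked whether their theorem extends to standard Calder\'on-Zygmund operators. The next result shows that it does. Let $\Sigma$ be a set of orderings $\sigma=(\sigma_1,\dots,\sigma_{m+1})$ of $\{0,\dots,m\}$. Assume that $\Sigma$ is closed under exchanging the last two entries, and that every index is the last entry of some $\sigma\in\Sigma$. The paths of full length in an admissible collection of \cite{MT} have these properties.

\begin{theorem}\label{t:nested}
Let $K$ be as in Theorem \ref{t:local}, and let $1<q_0,\dots,q_m<\infty$ with $\sum1/q_i=1$. Suppose that for $\sigma\in\Sigma$, $1\leq r\leq m$, and cubes $Q_1\supset\dots\supset Q_r$ we are given a function $b=b[\sigma_1,\dots,\sigma_r;Q_1,\dots,Q_r]$, depending only on the data displayed and supported in $Q_r$, with $\av b_{Q_r}=1$ and $\av{|b|^{q_{\sigma_r}}}_{Q_r}\leq A$. Suppose also that
\begin{equation}\label{nestedtest}
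\sup_{t>0}\|1_{Q_m}T^j_tf\|_{L^{q_j'}(\mu)}\leq A\prod_{i\neq j}\|f_i\|_{L^{q_i}(\mu)}
\end{equation}
whenever $\sigma\in\Sigma$, $j=\sigma_{m+1}$, $Q_1\supset\dots\supset Q_m$, and $f_{\sigma_r}=1_{Q_m}b[\sigma_1,\dots,\sigma_r;Q_1,\dots,Q_r]$. Then the conclusion of Theorem \ref{t:local} holds.
\end{theorem}

The proof uses no random grids, suppressed kernels, or martingales adapted to $b$. We first replace the operator by a dyadic model, up to an error controlled by the kernel constants alone. We then divide the truncations of the model, applied to $b$, by the product of the averages of the $b_i$. This gives a bounded process for each $j$. The increments of these processes recover the coefficients of the model up to errors that can be absorbed in a square function estimate. This last argument is the main new step.

Several ingredients are borrowed. Reduction to a dyadic model goes back to Figiel \cite{Fig} and Auscher-Yang \cite{AY}. Grouping scales in blocks of doubling length is the device by which Li \cite{Li} reaches the Dini condition. Cubes with thin boundaries appear in David's Tb theorem \cite{Dav}, and the filtration by doubling cubes is due to Conde-Alonso and Parcet \cite{CP}. We also use a form of Gundy's decomposition \cite{Gun}, the sparse domination argument of Lacey \cite{Lac} and Lerner \cite{Ler}, and Cotlar inequalities based on test functions, in the spirit of \cite{HN,MMT,MV}.

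Section \ref{s:prelim} contains definitions and elementary estimates. We construct the model in Section \ref{s:model} and compare its truncations with those of the operator in Section \ref{s:rough}. Section \ref{s:square} contains the square function estimate. In Section \ref{s:SIO} we prove the boundedness assertions of the three theorems. Section \ref{s:app} gives the application to accretive functions and the example that completes Theorem \ref{t:global}.

\section{Definitions and Preliminaries}\label{s:prelim}

\subsection{Kernels and Singular Integrals}

A \emph{modulus} is a nondecreasing subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$ and $\omega(1)=1$. It satisfies $\omega(st)\leq(1+s)\omega(t)$, so $t\leq2\omega(t)$ for $t\leq1$. It is \emph{Dini} if $\sum_{k\geq0}\omega(2^{-k})<\infty$.

\begin{definition}
For $y=(y_0,\dots,y_m)\in(\R^n)^{m+1}$ let $D(y)=\max_{i,j}|y_i-y_j|$. A function $K$ on $\{D>0\}$ is an $m$-linear \emph{$\omega$-kernel} if
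\[
|K(y)|\less\frac1{D(y)^{md}},\qquad |K(y)-K(y')|\less\frac{\omega(|y-y'|/D(y))}{D(y)^{md}}\quad\text{for }|y-y'|\leq\frac{D(y)}4.
\]
For a tuple $f=(f_i)_{i\neq j}$ we put
\[
T^j_tf(y_j)=\int_{D(y)>t}K(y)\prod_{i\neq j}f_i(y_i)\,d\mu(y_i).
\]
\end{definition}

These are the usual kernel conditions in symmetric form. The integral converges absolutely if $f_i\in L^{p_i}(\mu)$ with $1\leq p_i<\infty$. Balls are closed, and $f1_R$ means $(f_i1_R)_i$. Let $M$ be the centered maximal operator of $\mu$, which is of weak type $(1,1)$ and bounded on $L^q(\mu)$ for $q>1$. Put $\M f=\prod_iMf_i$. Then $|T^j_tf-T^j_{t'}f|\less\M f$ when $t\approx t'$.

In Theorem \ref{t:global}, $\mu$ is Lebesgue measure and $d=n$. A function $b$ is \emph{para-accretive} if $b,b^{-1}\in L^\infty$ and every Euclidean cube $R$ contains a cube $R'$ with $|\int_{R'}b|\gtrsim|R|$.

\begin{definition}
A \emph{singular integral operator associated to $b_0,\dots,b_m$} with kernel $K$ is given by a multilinear form
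\[
\B(f_0,\dots,f_m)=\av{T(b_1f_1,\dots,b_mf_m),b_0f_0},\qquad f_i\in C_0^\infty,
\]
which equals $\int K(y)\prod_ib_i(y_i)f_i(y_i)\,dy$ when the supports of the $f_i$ have no common point.

It has the \emph{weak boundedness property} if, for some $N$, we have $|\B(f_0,\dots,f_m)|\less r^n$ whenever all $f_i$ are supported in one ball of radius $r$ and $|\partial^\alpha f_i|\leq r^{-|\alpha|}$ for $|\alpha|\leq N$.

Fix $\eta\in C_0^\infty$ with $0\leq\eta\leq1$ and $\eta=1$ on $B(0,1)$, and let $\eta_r=\eta(\cdot/r)$. We write $T(b_1,\dots,b_m)\in BMO$ if there is $\beta\in BMO$ such that
\[
\lim_{r\to\infty}\B(f,\eta_r,\dots,\eta_r)=\int\beta b_0f\quad\text{for all $f\in C_0^\infty$ with }\int b_0f=0.
\]
The condition on $T^{*j}$ is the same with $f$ in slot $j$, and $T^{*0}=T$.
\end{definition}

The operators and conditions of \cite{Hart}, restricted to smooth $f_i$, are of this form.

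\subsection{Systems of Cubes}

\begin{definition}\label{d:lattice}
Let $\rho$ be a power of two. A \emph{lattice of size $\rho$} is a countable family of Borel sets of positive measure, called cubes, arranged in generations. The first generation partitions a set $X$ of full $\mu$-measure, and each cube is the disjoint union of its children in the next generation. Each cube $P$ has a side length $\ell(P)$, a power of two, with $\ell(P)\leq\ell(\wh P)/2$. Here $\wh P$ is the parent of $P$, and we set $\ell(\wh P)=2\rho$ in the first generation. For some $\delta>0$ and all $x\in P$ we require
\begin{align}
&\diam P\less\ell(P),\qquad \mu(B(x,\diam P+\ell(P)))\less\mu(P),\label{L1}\\
&\mu\{z\in P:\dist(z,X\setminus P)\leq t\ell(P)\}\less t^\delta\mu(P)\qquad(t>0),\label{L2}\\
&\mu(B(x,r))\less r^d\,(r/\ell(\wh P))^\delta\qquad(r\geq\ell(P)).\label{L3}
\end{align}
A \emph{system of cubes} is a sequence of lattices with the same constants and with sizes tending to infinity. Inclusions between cubes refer to descent within one lattice; a cube is distinct from its parent even if they agree as sets.
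\end{definition}

\begin{remark}
The dyadic cubes form a system for Lebesgue measure. Every $\mu$ has a system, by \cite[Theorem 3.2, Lemmas 5.28 and 5.31]{DM}; see also \cite[Section 2]{AT}. For suitable constants $1\ll C_0\ll A_0$, those results give nested partitions of $\operatorname{supp}\mu$, indexed by $J\geq0$, with these properties.
\begin{itemize}
\item A cell $S$ of generation $J=J(S)$ has a ball $B_S$, centered on the support and of radius in $[A_0^{-J},C_0A_0^{-J}]$, with $B_S\cap\operatorname{supp}\mu\subset S\subset28B_S$.
\item The points of $S$ within $tA_0^{-J}$ of the rest of the support have measure $\less t^\delta\mu(90B_S)$.
\item Call $S$ doubling if $\mu(100B_S)\leq C_0\mu(B_S)$. Almost all of each cell is covered by doubling subcells.
\item If $S\subset R$ and no cell strictly between them is doubling, then $\mu(100B_S)\leq A_0^{-10d(J(S)-J(R)-1)}\mu(100B_R)$.
\end{itemize}
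Let $X$ consist of the points lying in infinitely many doubling cells. Take as cubes the traces of these cells on $X$, with $\ell(P)$ the largest power of two not exceeding $A_0^{-J(P)}$. Then \eqref{L1} and \eqref{L2} are immediate. For \eqref{L3} we may assume $r\leq\ell(\wh P)$. Apply the last property with $R=\wh P$, or with the cell of generation $0$ above $P$ if $P$ has no parent, and with a cell $P\subset S\subset R$ of size $\approx r$ such that $B(x,r)\subset100B_S$. This gives a lattice of size $1$, and dilation gives the other sizes.
\end{remark}

\subsection{Notation and Elementary Estimates}

Our hypotheses are invariant under dilation, so we work with one lattice of size $1$. Implicit constants may depend on the constants in the hypotheses and definitions, but not on the lattice or on the integer $k_1$ introduced below.

Write $\ell(P)=2^{-k(P)}$. For $k\geq0$ the cubes with $k(\wh P)<k\leq k(P)$ form a partition $\D_k$ of $X$ into sets of diameter $\less2^{-k}$. Let $E_k$ be the corresponding conditional expectation, and put
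\[
E_{-1}=0,\qquad \Delta_k=E_{k+1}-E_k,\qquad \Delta_Pf=1_P\Delta_{k(P)}f.
\]
Also let $P(c)=\{z\in P:\dist(z,X\setminus P)>c\ell(P)\}$.

Let $\varphi(r)=2\int_{1/2}^11_{\{r\leq t\}}dt$. Fix $k_1\geq0$ and set
\[
K_k(y)=K(y)\big(\varphi(2^kD(y))-\varphi(2^{k+1}D(y))\big)\quad\text{for }0\leq k\leq k_1,
\]
and $K_k=0$ otherwise. Then $K_k$ is supported in $\{D\leq2^{-k}\}$, and for all $y,y'$
\begin{equation}\label{Kk}
|K_k(y)|\less2^{kmd},\qquad|K_k(y)-K_k(y')|\less2^{kmd}\omega(2^k|y-y'|).
\end{equation}
Let $\theta^j_k$ be the operator with kernel $K_k$ and output variable $y_j$. Let $\Theta^j=\sum_k\theta_k^j$, and let $\Lambda(f_0,\dots,f_m)=\int f_j\,\Theta^j((f_i)_{i\neq j})\,d\mu$, which does not depend on $j$. We omit $j$ when it is fixed. For $0\leq a\leq a'\leq k_1$,
\begin{equation}\label{average}
\sum_{k=a}^{a'}\theta_kf=2\int_{1/2}^1\big(T_{2^{-a'-1}t}f-T_{2^{-a}t}f\big)\,dt.
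\end{equation}

\begin{lemma}
Fix $C\geq1$. After decreasing $\delta$, the following hold for every cube $P$ and all $x,x'\in P$:
\begin{gather}
\sum_{k:\,P\in\D_k}2^{kd}\mu(B(x,C2^{-k}))\less1,\label{density}\\
\int_P2^{kd}\mu(B(z,C2^{-k})\setminus P)\,d\mu(z)\less2^{-\delta(k-l)}\mu(P)\qquad(P\in\D_l,\ k\geq l),\label{cut}\\
\sum_{k(\wh P)<k\leq k(P)+C}|\theta_kf(x)|+\sum_{k\leq k(P)}|\theta_kf(x)-\theta_kf(x')|\less\inf_P\M f,\label{block}\\
\sum_{k\leq k(P)+C}|\theta_k(f1_P)(x)|\less\prod_i\av{|f_i|}_P\less\inf_P\M f.\label{coarse}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{density} follows from \eqref{L3}. For \eqref{cut}, put $t=2^{-k}/\ell(\wh P)\leq2^{l-k}$ and $u=2^{-k}/\ell(P)$. If $u\geq1$, then \eqref{L3} gives the bound $t^\delta\mu(P)$. If $u<1$, then \eqref{L2} gives $u^\delta\mu(P)$, while \eqref{L3} with $r=C\ell(P)$ gives $u^{-d-\delta}t^\delta\mu(P)$. A weighted geometric mean of these two bounds is $t^{\delta^2/(d+2\delta)}\mu(P)$.

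Let $z\in P$ and $k\leq k(P)+C$. The balls of radius $2^{-k}$ about $x$ and $x'$ lie in $B=B(z,C'2^{-k})$. By \eqref{Kk},
\[
|\theta_kf(x)|\less(2^{kd}\mu(B))^m\M f(z),\qquad|\theta_kf(x)-\theta_kf(x')|\less\omega(2^k\ell(P))\M f(z).
\]
Now \eqref{block} follows from \eqref{density} and the Dini condition. Finally, $|\theta_k(f1_P)|\less(2^k\ell(P))^{md}\prod_i\av{|f_i|}_P$, and $\av{|f_i|}_P\less Mf_i(z)$ by \eqref{L1}. This proves \eqref{coarse}.
\end{proof}

For cubes $R\subset Q$ define
\[
v_Pf=1_P\sum_{k:\,P\in\D_k}\theta_kf,\qquad V_{Q,R}f=\sum_{R\subsetneq P\subset Q}v_Pf.
\]
On $R$ we have $V_{Q,R}f=\sum_{k(\wh Q)<k\leq k(\wh R)}\theta_kf$. Hence $|V_{Q,R}f|\leq2T_\sharp f$ on $R$, by \eqref{average}.

\begin{lemma}
Let $x\in R\subset Q$ and let the $f_i$ be supported in $Q$. Then
\begin{align}
V_{Q,R}f(x)&=\Theta f(z)-\Theta(f1_R)(z)+O_c(\M f(x))&&\text{for }z\in R(c),\label{tail1}\\
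V_{Q,R}f(x)&=\av{\Theta f-\Theta(f1_R)}_R+O(1)&&\text{if all }|f_i|\leq1.\label{tail2}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{coarse} to $Q$ and to $R$, and \eqref{block} to $R$. For $z\in R$ this gives
\[
\Theta f(z)-\Theta(f1_R)(z)=V_{Q,R}f(x)+O_C(\M f(x))+\sum_{k>k(R)+C}\big(\theta_kf-\theta_k(f1_R)\big)(z).
\]
The last sum vanishes on $R(c)$ if $2^{-C}\leq c$. If all $|f_i|\leq1$, its average over $R$ is $O(1)$ by \eqref{cut}.
\end{proof}

\section{A Dyadic Model}\label{s:model}

In this section we approximate $\Lambda$ by a sum of dyadic paraproducts and a diagonal term. No testing condition is used.

\begin{proposition}\label{p:model}
There are numbers $c_P$ and functions $e^0_P,\dots,e_P^m$ with $|c_P|+|e_P^j|\less1$ and the following properties. Each $e_P^j$ is supported in $P$, is constant on the children of $P$, and has mean zero. The forms
\[
\Lambda_P(f_0,\dots,f_m)=c_P\,\mu(P)\prod_i\av{f_i}_P+\sum_j\Big(\int e_P^jf_j\,d\mu\Big)\prod_{i\neq j}\av{f_i}_P
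\]
satisfy, for every cube $Q$ and all $|f_i|\leq1_Q$,
\begin{equation}\label{model}
\Big|\Lambda(f)-\sum_{P\subset Q}\Lambda_P(f)\Big|\less\mu(Q).
\end{equation}
The function $\sum_P(|c_P|1_P+\sum_j|e^j_P|)$ is bounded, with a bound depending on $k_1$, so the series converges absolutely.
\end{proposition}

We begin with one piecewise constant kernel. Given $f_0,\dots,f_m$, write $\Pi_l=\prod_iE_lf_i$ and $W^j_l=\prod_{i\neq j}E_lf_i$.

\begin{lemma}\label{l:onescale}
Let $k\geq0$ and $N\geq1$. Suppose that $H$ is constant on products of cubes from $\D_{k+N}$, is supported in $\{D\leq C2^{-k}\}$, and satisfies $|H|\leq2^{kmd}$. Let $\gamma^j(y_j)$ be the integral of $H$ in all variables but $y_j$, and put
\[
e^j_l=\Delta_l\gamma^j\quad(l\geq k),\qquad e^j_l=\Delta_l(\gamma^j-\gamma^0)\quad(0\leq l<k).
\]
Then $|e_l^j|\less1_{\{k\leq l<k+N\}}+2^{-\delta(k-l)}1_{\{l<k\}}$. For $|f_i|\leq1_Q$, the quantity
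\[
\mathrm{Err}=\int H(y)\prod_if_i(y_i)\,d\mu(y_i)-\int\gamma^0\Pi_k\,d\mu-\sum_j\sum_{l\geq0}\int e_l^jW_l^j\Delta_lf_j\,d\mu
\]
satisfies
\begin{equation}\label{onescale}
|\mathrm{Err}|\less\sum_i\Big(\|E_{k+N}f_i-E_kf_i\|_2^2+\sum_{l=-1}^{k-1}2^{-\delta(k-l)/2}\|\Delta_lf_i\|_2^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
All marginals of the measure $d\nu=|H|\,d\mu^{m+1}$ are $\less\mu$. Say that $y$ is \emph{split at level $l$} if its coordinates do not all lie in one cube of $\D_l$. By \eqref{cut},
\begin{equation}\label{split}
\nu\{y:y_j\in P,\ y\text{ is split at level }l\}\less2^{-\delta(k-l)}\mu(P)\qquad(P\in\D_l,\ l\leq k).
\end{equation}
The functions $\gamma^j$ are bounded and constant on the cubes of $\D_{k+N}$. Also
\[
\int_P(\gamma^j-\gamma^0)\,d\mu=\int H(y)\big(1_P(y_j)-1_P(y_0)\big)\,d\mu^{m+1}(y).
\]
With \eqref{split}, these facts give the bound for $e^j_l$.

Define
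\[
Z^j_l=\sum_{0\leq r<l}W_r^j\Delta_rf_j,\qquad\Gamma_l(y)=\prod_iE_lf_i(y_i)-\sum_jZ^j_l(y_j),
\]
and let $\bar y=(y_0,\dots,y_0)$. We have $\sum_l\int e_l^jW_l^j\Delta_lf_j\,d\mu=\int(\gamma^jZ^j_{k+N}-\gamma^0Z^j_k)\,d\mu$. Therefore
\[
\mathrm{Err}=\int H(y)\big(\Gamma_{k+N}(y)-\Gamma_k(\bar y)\big)\,d\mu^{m+1}(y).
\]
For $-1\leq l<k$, let $s_l(y)=\sum_{i,j}|\Delta_lf_i(y_j)|$ if $y$ is split at level $l+1$, and $s_l(y)=0$ otherwise. Put $s=\sum_ls_l$. Then $|E_lf_i(y_i)-E_lf_i(y_j)|\leq s(y)$ for $l\leq k$. By \eqref{split},
\[
\|s\|_{L^2(\nu)}\less\sum_i\sum_{l=-1}^{k-1}2^{-\delta(k-l)/2}\|\Delta_lf_i\|_2.
\]
So $\int s^2d\nu$ is controlled by the right side of \eqref{onescale}.

Expanding the product, we find
\[
(\Gamma_{l+1}-\Gamma_l)(y)=\sum_j\Delta_lf_j(y_j)\Big(\prod_{i\neq j}E_lf_i(y_i)-W_l^j(y_j)\Big)+O\Big(\sum_i|\Delta_lf_i(y_i)|^2\Big).
\]
Let $l<k$. If $y$ is not split at level $l+1$, the left side takes the same value at $y$ and $\bar y$. Otherwise both values are $O(s_l(y)s(y))$. Since $\Gamma_{-1}=0$, it follows that $|\Gamma_k(y)-\Gamma_k(\bar y)|\less s(y)^2$.

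Next put $h_i=E_{k+N}f_i-E_kf_i$. The same expansion gives
\[
(\Gamma_{k+N}-\Gamma_k)(y)=-\sum_j\sum_{l=k}^{k+N-1}\big((W^j_l-W_k^j)\Delta_lf_j\big)(y_j)+O\Big(s(y)^2+\sum_i|h_i(y_i)|^2\Big).
\]
The inner sum is a sum of martingale differences. By Davis' inequality \cite{Davis}, its $L^1(\mu)$ norm is controlled by that of its square function, and hence by
\[
\Big\|\max_{k\leq l<k+N}|W_l^j-W_k^j|\Big\|_2\,\|h_j\|_2\less\sum_i\|h_i\|_2^2.
\]
The last step is Doob's inequality. Integrating against $\nu$ proves \eqref{onescale}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:model}]
Let $\mathbb E_l$ denote averaging over products of cubes from $\D_l$. On $X^{m+1}$ we have $K_k=\sum_{N=1,2,4,\dots}H_{k,N}$, where
\[
H_{k,1}=\mathbb E_{k+1}K_k,\qquad H_{k,N}=\mathbb E_{k+N}K_k-\mathbb E_{k+N/2}K_k\quad(N\geq2).
\]
By \eqref{Kk}, $|H_{k,N}|\less\omega(2^{-N/2})2^{kmd}$. As in \cite{Li}, the Dini condition enters through
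\begin{equation}\label{condense}
\sum_{N=1,2,4,\dots}N\omega(2^{-N/2})\less\sum_{l\geq0}\omega(2^{-l})<\infty.
\end{equation}
Apply Lemma \ref{l:onescale} to each $H_{k,N}$, and let $e^j_l$ now denote the sum of the resulting functions over $k$ and $N$. The coefficient bound in that lemma sums to $O(N)$, whether we sum over $k$ or over $l$. So \eqref{condense} gives $|e_l^j|\less1$ and $\sum_l\|e^j_l\|_\infty\less k_1+1$. Set
\[
e_P^j=1_Pe^j_{k(P)},\qquad c_P=\sum_{k:\,P\in\D_k}\av{\theta^0_k(1,\dots,1)}_P.
\]
Then $|c_P|\less1$ by \eqref{block}, and $\sum_P|c_P|1_P\less k_1+1$. The right side of \eqref{onescale} sums over $k$ to $O(N\sum_i\|f_i\|_2^2)$. Using \eqref{condense} again, we obtain \eqref{model} with the sum taken over all cubes $P$.

The extra terms add up to $a_Q\prod_i\av{f_i}_Q$, where $a_Q=\sum_{P\supsetneq Q}\Lambda_P(1_Q,\dots,1_Q)$. Taking all $f_i=1_Q$ in the estimate just proved, we get
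\[
a_Q=\Lambda(1_Q,\dots,1_Q)-\sum_{k>k(\wh Q)}\int_Q\theta_k^0(1,\dots,1)\,d\mu+O(\mu(Q)).
\]
This is $O(\mu(Q))$, by \eqref{coarse} for $k\leq k(\wh Q)$ and by \eqref{cut} for $k>k(\wh Q)$.
\end{proof}

\section{Comparison of Truncations}\label{s:rough}

Fix $j$. For $f=(f_i)_{i\neq j}$ put
\begin{equation}\label{uP}
u_Pf=(c_P1_P+e_P^j)\prod_{i\neq j}\av{f_i}_P+1_P\sum_{i\neq j}\av{e^i_Pf_i}_P\prod_{i'\neq i,j}\av{f_{i'}}_P,
\end{equation}
so that $\Lambda_P(f_0,\dots,f_m)=\int f_j\,u_Pf\,d\mu$. For bounded $f$ let $L_Qf=\sum_{P\subset Q}u_Pf$. Let $U_{Q,R}f$ be the constant value of $\sum_{R\subsetneq P\subset Q}u_Pf$ on $R$. For $\kappa\in\{0,1\}$ define
\[
\N_Q^\kappa f(x)=\sup_{R:\,x\in R\subset Q}|V_{Q,R}f(x)-\kappa U_{Q,R}f|.
\]

\begin{proposition}\label{p:rough}
Let $\kappa\in\{0,1\}$ and suppose that
\begin{equation}\label{kappa}
\int_R|\Theta g-\kappa L_Rg|\,d\mu\less\mu(R)\quad\text{for all cubes $R$ and all }|g_i|\leq1_R.
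\end{equation}
For each $\eps>0$ there is $C_\eps$ such that, whenever the $b_i$ are supported in a cube $Q$ and $\av{|b_i|}_Q\leq1$,
\[
\mu\{x\in Q:\N_Q^\kappa b(x)>C_\eps\}\leq\eps\mu(Q).
\]
\end{proposition}

For $\kappa=1$, hypothesis \eqref{kappa} always holds, by Proposition \ref{p:model} and duality. The case $\kappa=0$ is used in Lemma \ref{l:sparse}.

The proof rests on a variant of Gundy's decomposition \cite{Gun}. Let $\|h\|_{x,k}$ be the supremum of $|\int\phi h\,d\mu|$ over the functions $\phi$ supported in $B(x,2^{-k})$ with $|\phi|\leq2^{kd}$ and $|\phi(z)-\phi(z')|\leq2^{kd}\omega(2^k|z-z'|)$.

\begin{lemma}\label{l:Gundy}
Let $b$ be supported in $Q$ with $\av{|b|}_Q\leq1$, and let $\eps>0$. There are a function $g$ supported in $Q$, numbers $J_P$ for $P\subset Q$, and a set $\Omega$ with $\mu(\Omega)\leq\eps\mu(Q)$, such that the following hold with constants depending on $\eps$. We have $|g|+|J_P|\less1$. If $x\in Q\setminus\Omega$ and $P$ runs through the cubes with $x\in P\subset Q$, then
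\begin{enumerate}
\item[(a)] $Mb(x)\less1$, and the sequence $J_P$ has total variation $\less1$;
\item[(b)] the functions $r_P=b-(g-J_P1_Q)$ satisfy $\av{r_P}_P=0$ and $\sum_P\av{|\Delta_Pr_P|}_P\less1$;
\item[(c)] $\sum_P\sum_{k:\,P\in\D_k}\|r_P\|_{x,k}\less1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda>1$ be large. Let $\F$ consist of the maximal cubes $S\subset Q$ with $\av{|b|}_S>\lambda$, and put
\[
a_P=\frac1{\mu(P)}\sum_{S\in\F,\ \wh S=P}\int_S|b|\,d\mu.
\]
Then $\sum_Pa_P\mu(P)\leq\mu(Q)$. Let $\F'$ consist of the maximal cubes $S\subset Q$ with $\sum_{S\subset P\subset Q}a_P>\lambda$. Each of the two families has total measure at most $\mu(Q)/\lambda$. A cube $S\in\F'$ has $a_S>0$, so it has a child in $\F$, and therefore $\av{|b|}_S\leq\lambda$.

Now remove from $\F$ the cubes contained in a member of $\F'$. The cubes of $\F\cup\F'$ are then disjoint. Put $S^*=\wh S$ for $S\in\F$ and $S^*=S$ for $S\in\F'$, and define
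\[
b_S=b1_S-\frac{1_{S^*}}{\mu(S^*)}\int_Sb\,d\mu,\qquad g=b-\sum_{S\in\F\cup\F'}b_S,
\]
\[
\alpha_P=\frac1{\mu(P)}\sum_{S\in\F,\ \wh S=P}\int_Sb\,d\mu,\qquad J_P=\sum_{P\subsetneq P'\subset Q}\alpha_{P'}.
\]
We have $|\alpha_P|\leq a_P$, and $\alpha_P=0$ if $P$ lies in a cube of $\F'$. Hence $\sum_P|\alpha_P|1_P\leq\lambda$, which bounds the $J_P$ and their variation. Off the cubes of $\F\cup\F'$ we have $|b|\leq\lambda$ almost everywhere, by martingale convergence. Thus $|g|\leq2\lambda$.

Let $\Omega_1$ be the set where $Mb(x)>\lambda$, or $\dist(x,S)\leq\ell(S)$ for some $S\in\F\cup\F'$. By \eqref{L1} we may fix $\lambda$ so that $\mu(\Omega_1)\leq\eps\mu(Q)/2$. Let $x\in P\setminus\Omega_1$. Then (a) holds. Only the terms $b_S$ with $S\in\F$ and $\wh S\supsetneq P$ have nonzero mean on $P$, and there they add up to the constant $-J_P$. Only those with $S\in\F$ and $\wh S=P$ have $\Delta_Pb_S\neq0$. So $\av{r_P}_P=0$ and $\av{|\Delta_Pr_P|}_P\leq2a_P$. Since $x$ lies in no cube of $\F'$, this proves (b).

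For (c), put $b_S^k=b1_S$ if $S\in\F$ and $k>k(\wh S)$, and $b_S^k=b_S$ otherwise. If $x\in P\in\D_k$, then
\[
r_P=\sum_Sb_S^k+\sum_{P'\subset Q,\ k(P')<k}\alpha_{P'}\big(1_{P'}(x)1_Q-1_{P'}\big).
\]
We estimate $\|\cdot\|_{x,k}$ for each term, integrate over $x\in Q\setminus\Omega_1$, and sum over $k$.

If $k\leq k(S^*)$, the mean zero property gives
\[
\|b_S^k\|_{x,k}\less2^{kd}\omega(2^k\ell(S^*))\|b1_S\|_1\,1_{\{\dist(x,S^*)\leq2^{-k}\}}.
\]
These $k$ contribute $O(\|b1_S\|_1)$, by the Dini condition.

If $k>k(S^*)$, then $b^k_S$ is supported in $S$. As $x\notin\Omega_1$, the term vanishes unless $k<k(S)$, which forces $S\in\F$ and $S\in\D_k$. Its integral is then at most $\int_S|b(z)|2^{kd}\mu(B(z,2^{-k}))\,d\mu(z)$. These $k$ contribute $O(\|b1_S\|_1)$, by \eqref{density}.

The term indexed by $P'$ is at most $|\alpha_{P'}|2^{kd}\int_{B(x,2^{-k})}|1_{P'}(x)-1_{P'}|\,d\mu$. It contributes $O(|\alpha_{P'}|\mu(P'))$, by symmetry and \eqref{cut}.

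The total is $O(\mu(Q))$. By Chebyshev's inequality, (c) holds after removing a further set of measure at most $\eps\mu(Q)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rough}]
First let $|g_i|\leq1_Q$. Since $U_{Q,R}g=\av{L_Qg-L_R(g1_R)}_R$, estimates \eqref{tail2} and \eqref{kappa} give
\[
\N^\kappa_Qg(x)\less1+\sup_{x\in R\subset Q}\av{|\Theta g-\kappa L_Qg|}_R.
\]
The assertion for $g$ follows from \eqref{kappa} and the weak type bound for the martingale maximal function.

In general, apply Lemma \ref{l:Gundy} to each $b_i$, and let $x$ lie outside the exceptional sets. Put $g^P=(g_i-J_{i,P}1_Q)_i$. If we fix $y_j=x$ and integrate $K_k$ against $m-1$ functions whose maximal functions are bounded at $x$, we obtain a bounded multiple of a function $\phi$ as in the definition of $\|\cdot\|_{x,k}$. Changing one entry at a time, we get for $P\ni x$
\begin{align*}
|v_Pb(x)-v_Pg^P(x)|&\less\sum_i\sum_{k:\,P\in\D_k}\|r_{i,P}\|_{x,k},\\
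|u_Pb(x)-u_Pg^P(x)|&\less\sum_i\av{|\Delta_Pr_{i,P}|}_P.
\end{align*}
In the second line we used that $b$ and $g^P$ have the same averages on $P$. Both right sides have bounded sums over $P\ni x$.

For a set $I$ of indices, let $g^I$ be $g$ with the entries in $I$ replaced by $1_Q$. By multilinearity,
\[
(v_P-\kappa u_P)g^P=\sum_I\Big(\prod_{i\in I}(-J_{i,P})\Big)(v_P-\kappa u_P)g^I.
\]
The coefficients are bounded and have bounded variation along the cubes containing $x$. Summation by parts gives $\N_Q^\kappa b(x)\less1+\sum_I\N_Q^\kappa g^I(x)$. We finish by applying the first case to the $2^m$ bounded tuples $g^I$ and rescaling $\eps$.
\end{proof}

\section{A Square Function Estimate}\label{s:square}

A \emph{tree} with top $Q$ is a family $\T$ of subcubes of $Q$, containing $Q$, such that $R\in\T$ and $R\subset P\subset Q$ imply $P\in\T$. We call it \emph{$j$-admissible with constant $C_1\geq1$} if there is a tuple $b=(b_i)_{i\neq j}$ such that, for all $R\in\T$,
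\[
\av{|b_i|}_R\leq C_1,\qquad b_i\text{ is $C_1$-nondegenerate on }R,\qquad|U^j_{Q,R}b|\leq C_1.
\]

\begin{theorem}\label{t:square}
Let $Q_0$ be a cube. Suppose that for each $j$ the subcubes of $Q_0$ can be partitioned into $j$-admissible trees with constant $C_1$, the measures of whose tops add up to at most $C_1\mu(Q_0)$. Then $|\Lambda(f)|\less\mu(Q_0)$ whenever all $|f_i|\leq1_{Q_0}$.
\end{theorem}

We need two lemmas. Put $\psi(t)=\min(t,t^2)$. Call a cube $R$ of an admissible tree \emph{light} if $|\av{b_i}_R|<1/(4C_1)$ for some $i$.

\begin{lemma}\label{l:light}
For an admissible tree $\T$ with top $Q$,
\[
\sum_i\sum_{P\in\T}\int\psi(|\Delta_Pb_i|)\,d\mu+\sum_{R\in\T\text{ light}}\mu(R)\less\mu(Q).
\]
\end{lemma}

\begin{proof}
Write $b$ for one of the $b_i$. The convex function $\Psi(z)=(1+|z|^2)^{1/2}$ on $\mathbb C=\R^2$ satisfies
\[
\Psi(w+z)-\Psi(w)-\nabla\Psi(w)\cdot z\gtrsim\psi(|z|)\qquad(|w|\leq C_1).
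\]
Take $w=\av b_P$ and $z=\Delta_Pb$, and integrate over $P$. The linear term vanishes. The sum over any finite number of generations of $\T$ telescopes, and is at most $\mu(Q)+\int_Q|b|\,d\mu$. This bounds the first sum.

Let $R\in\T$ with $|\av b_R|<1/(4C_1)$. Let $\phi$ be as in the definition of nondegeneracy, and put $l=k(R)+s$. Then $|\phi-E_l\phi|\less2^{-s}$ on $R$. For a large fixed integer $s$ we deduce $\av{|E_lb|}_R\geq1/(2C_1)$, and hence
\[
\frac{\mu(R)}{4C_1}\leq\int_R|E_lb-\av b_R|\,d\mu=\int\Big|\sum_{P\subset R,\ k(P)<l}\Delta_Pb\Big|\,d\mu.
\]
Let $S$ range over the maximal subcubes of $Q$ that are not in $\T$. The terms with $P\subset S$ contribute at most $2\int_S|b|\,d\mu$, and they occur only if $k(S)<l$. For the other terms we use $t\leq\tau+\psi(t)/\tau$ with $\tau=1/(8sC_1)$. At most $s$ of the cubes $P$ contain a given point, so
\[
\mu(R)\less\sum_{\substack{P\in\T,\ P\subset R\\k(P)<k(R)+s}}\int\psi(|\Delta_Pb|)\,d\mu+\sum_{\substack{S\subset R\\k(S)<k(R)+s}}\int_S|b|\,d\mu.
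\]
Each $P$ or $S$ occurs for at most $s$ cubes $R$, and the cubes $S$ are disjoint. Summing over $R$ completes the proof.
\end{proof}

For a family of numbers $Y=(Y_P)_{P\subset Q_0}$, let $\partial_PY$ be the function equal to $Y_{P'}-Y_P$ on each child $P'$ of $P$, and to $0$ off $P$. Put $\tau^j_P=c_P1_P+e_P^j$ and
\[
h_P=\sum_{i,j}\|e_P^i-e_P^j\|_2^2.
\]

\begin{lemma}\label{l:quotient}
Under the hypotheses of Theorem \ref{t:square} there are numbers $|Y^j_P|\less1$ and $\E_P\geq0$, with $\sum_{P\subset Q_0}\E_P\less\mu(Q_0)$, such that $\xi^j_P=\partial_PY^j-\tau_P^j$ satisfies
\begin{equation}\label{xi}
\|\xi_P^j\|_2^2\less\E_P,\qquad\Big|\int\xi^j_P\,d\mu\Big|\less\E_P+(\E_Ph_P)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one $j$, and then add the resulting numbers $\E_P$. Let $P$ belong to the tree with top $Q$ and tuple $b$. Define
\[
Y_P=0\quad\text{if $P$ is light},\qquad Y_P=\frac{U_{Q,P}b}{\prod_{i\neq j}\av{b_i}_P}\quad\text{otherwise}.
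\]
Then $Y_P$ and $\xi_P$ are bounded. If $P$ is light, we take $\E_P=\mu(P)$.

Suppose that $P$ is not light. Let $F$ be the union of the children of $P$ that are light or are tops of trees. Put
\[
z_i=\frac{\Delta_Pb_i}{\av{b_i}_P},\quad w=\sum_{i\neq j}\av{e_P^iz_i}_P,\quad\varrho=1_F+\sum_{i\neq j}\psi(|z_i|),\quad\E_P=\int\varrho\,d\mu.
\]
Lemma \ref{l:light} and the packing of the tops give $\sum_P\E_P\less\mu(Q_0)$. We have $|z_i|\leq\varrho^{1/2}+\varrho$ and $\av{|z_i|}_P\less1$. It follows that $|w|\less1$ and $|w|^2\less\av\varrho_P$.

Let $P'$ be a child of $P$ outside $F$. On $P'$ we have $|1+z_i|\approx1$, and \eqref{uP} gives
\[
Y_{P'}=(Y_P+\tau_P+w)\prod_{i\neq j}(1+z_i)^{-1}.
\]
By Taylor's formula, on $P'$ we have $|\xi_P|^2\less\varrho+|w|^2$ and
\[
\xi_P=w-(Y_P+\tau_P)\sum_{i\neq j}z_i+O(\varrho+|w|^2).
\]
Both statements also hold on $F$, since there $1+\sum|z_i|\less\varrho$. The first gives the $L^2$ bound in \eqref{xi}. Since each $z_i$ has mean zero, the second gives
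\[
\int\xi_P\,d\mu=\sum_{i\neq j}\int(e_P^i-e_P^j)z_i\,d\mu+O(\E_P).
\]
To finish, use $|z_i|\leq\varrho^{1/2}+\varrho$, the boundedness of the $e_P^i$, and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:square}]
Let $\sum'$ denote the sum over the subcubes of $Q_0$ in the first $N$ generations. All estimates will be uniform in $N$. For any bounded family $Y$, telescoping gives
\begin{equation}\label{telescope}
\Big|{\sum}'\int\partial_PY\,d\mu\Big|\leq2\mu(Q_0)\sup_P|Y_P|.
\end{equation}
Take $Z=Y^i-Y^j$. The coefficient $c_P$ cancels, and
\[
\partial_PZ=e^i_P-e^j_P+\xi^i_P-\xi_P^j,\qquad|\partial_PZ|^2=\partial_P(|Z|^2)-2\operatorname{Re}(\overline{Z_P}\,\partial_PZ).
\]
Since $e_P^i-e_P^j$ has mean zero, \eqref{telescope} and \eqref{xi} yield
\[
{\sum}'\|\partial_PZ\|_2^2\less\mu(Q_0)+{\sum}'(\E_Ph_P)^{1/2}.
\]
Using \eqref{xi} again and summing over $i$ and $j$, we obtain
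\[
{\sum}'h_P\less\mu(Q_0)+\mu(Q_0)^{1/2}\Big({\sum}'h_P\Big)^{1/2}.
\]
The sum is finite, being $O(N\mu(Q_0))$. Absorbing it gives the square function estimate
\begin{equation}\label{square}
\sum_{P\subset Q_0}h_P\less\mu(Q_0).
\end{equation}

Now let $\Pi_P=\prod_i\av{f_i}_P$ and $\beta_P=\sum_i\|\Delta_Pf_i\|_2^2$, so that $\sum_P\beta_P\less\mu(Q_0)$. We have
\[
\partial_P\Pi=\sum_j\Delta_Pf_j\prod_{i\neq j}\av{f_i}_P+O\Big(\sum_i|\Delta_Pf_i|^2\Big).
\]
In particular $\|\partial_P\Pi\|_2^2+|\int\partial_P\Pi\,d\mu|\less\beta_P$. Replacing each $e_P^j$ by $e_P^0$ in $\Lambda_P$, we find
\[
\Lambda_P(f)=\int\tau_P^0\,(\Pi_P+\partial_P\Pi)\,d\mu+O\big(\beta_P+(\beta_Ph_P)^{1/2}\big).
\]
Since $\tau_P^0=\partial_PY^0-\xi_P^0$, the integrand equals
\[
\partial_P(Y^0\Pi)-Y_P^0\,\partial_P\Pi-\Pi_P\,\xi_P^0-\xi^0_P\,\partial_P\Pi.
\]
By \eqref{xi}, $\Lambda_P(f)=\int\partial_P(Y^0\Pi)\,d\mu+O(\beta_P+h_P+\E_P)$. Hence $|\sum'\Lambda_P(f)|\less\mu(Q_0)$, by \eqref{telescope} and \eqref{square}. Let $N\to\infty$ and apply Proposition \ref{p:model}.
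\end{proof}

\section{Singular Integral Operators}\label{s:SIO}

\subsection{Three Stopping Time Lemmas}

The first lemma turns the conclusion of Theorem \ref{t:square} into $L^p$ bounds. Its proof follows the scheme of \cite{Lac,Ler}.

\begin{lemma}\label{l:sparse}
Suppose that $|\Lambda(f)|\less\mu(Q)$ for all cubes $Q$ and all $|f_i|\leq1_Q$, uniformly in $k_1$ and in the (rescaled) lattice. Then every $T^j_\sharp$ is bounded for the exponents in \eqref{Holder}.
\end{lemma}

\begin{proof}
Let $f$ be a tuple in $L^{p_1}(\mu)\times\dots\times L^{p_m}(\mu)$. Write $F=\M f$ and $F_Q=\inf_QF$. Fix $c$ so that $\mu(Q(c))\geq\frac34\mu(Q)$ for all $Q$. On $Q(c)$ we have $\theta_kf=\theta_k(f1_Q)$ for $k>k(Q)+C$. So \eqref{block} and \eqref{coarse} give $\N^0_Qf\leq\N^0_Q(f1_Q)+CF_Q$ there. By Proposition \ref{p:rough} with $\kappa=0$ and by \eqref{coarse}, there is a set $G\subset Q$ with $\mu(G)\geq\mu(Q)/2$ on which $\N_Q^0f\less F_Q$.

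If $R\subset Q$ meets $G$, then $|V_{Q,R}f|\less F_Q+F_R\leq2F_R$ on $R$, by \eqref{block}. Let $S$ be a maximal subcube of $Q$ that misses $G$. On $S$ we have $|V_{Q,S}f|\leq|V_{Q,\wh S}f|+|v_{\wh S}f|\less F_S$. Therefore $\N_Q^0f\leq CF_S+\N_S^0f$ on $S$, while $\N_Q^0f\less F$ off the union of these cubes.

Start from the first generation and iterate. Almost every point lies in only finitely many selected cubes. With one more use of \eqref{block}, we get
\[
\sup_a\Big|\sum_{k\leq a}\theta_kf\Big|\less F+\sum_{S\in\mathcal S}F_S1_S\qquad\text{almost everywhere}.
\]
The cubes $S\in\mathcal S$ contain pairwise disjoint sets of measure at least $\mu(S)/2$. If $p\leq1$, the $p$th power of the last sum has integral at most $\sum F_S^p\mu(S)\leq2\|F\|_p^p$. If $p>1$ and $h\geq0$, then
\[
\sum_SF_S\int_Sh\,d\mu\leq2\int F(x)\sup_{R\ni x}\av h_R\,d\mu(x)\less\|F\|_p\|h\|_{p'}.
\]
So the sum has $L^p$ norm $\less\|F\|_p$ in both cases.

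Let $k_1\to\infty$, use \eqref{average}, and undo the dilation. This gives $\|\sup_{t\leq\rho}|T_tf-T_\rho f|\,\|_p\less\|F\|_p$ for each lattice size $\rho$. Since $T_\rho f\to0$ pointwise as $\rho\to\infty$, Fatou's lemma, H\"older's inequality, and the maximal theorem finish the proof.
\end{proof}

\begin{lemma}\label{l:corona}
Let $\T$ be a tree with top $Q_0$. Suppose that each $P\in\T$ is assigned a set $G_P\subset P$ with $\mu(G_P)\geq c\mu(P)$. Then $\T$ is a disjoint union of trees of the form $\{R\in\T:R\subset P,\ R\cap G_P\neq\emptyset\}$, whose tops satisfy $\sum\mu(P)\leq\mu(Q_0)/c$.
\end{lemma}

\begin{proof}
Form this tree for $P=Q_0$, and repeat with each maximal cube of $\T$ that remains. The sets $G_P$ of the selected tops are pairwise disjoint.
\end{proof}

The last lemma is the usual stopping time of local Tb theory \cite{Chr,AHMTT}.

\begin{lemma}\label{l:stop}
Let $q>1$, $\av b_P=1$, and $\av{|b|^q}_P\leq A$. There is $G\subset P$ with $\mu(G)\gtrsim\mu(P)$ such that $|\av b_R|\geq1/2$ and $\av{|b|^q}_R\leq(4A)^{q'}$ for all cubes $R\subset P$ meeting $G$.
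\end{lemma}

\begin{proof}
Let $G$ be the complement in $P$ of the maximal cubes that violate one of the two inequalities. Those violating the second have total measure at most $A(4A)^{-q'}\mu(P)$. By H\"older's inequality they contribute at most $\mu(P)/4$ to $\int_Pb\,d\mu$. The others contribute at most $\mu(P)/2$. Hence $\int_G|b|\,d\mu\geq\mu(P)/4$, and H\"older's inequality bounds $\mu(G)$ from below.
\end{proof}

\subsection{The Local Theorems}

By Theorem \ref{t:square} and Lemma \ref{l:sparse}, it suffices in each case to fix $Q_0$ and $j$ and to partition the subcubes of $Q_0$ into $j$-admissible trees whose tops have total measure $\less\mu(Q_0)$.

\begin{proof}[Proof of Theorem \ref{t:local}]
For $P\subset Q_0$ take $b$ and $G$ from the hypothesis. By Proposition \ref{p:rough} with $\kappa=1$ and the maximal inequality, there is $G_P\subset G$ with $\mu(G_P)\geq\mu(P)/(2A)$ on which $\N_P^1b\less1$ and $Mb_i\less1$. Let $R\subset P$ contain a point $x\in G_P$. Then $\av{|b_i|}_R\less1$, each $b_i$ is $A$-nondegenerate on $R$, and
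\[
|U_{P,R}b|\leq2T_\sharp b(x)+\N^1_Pb(x)\less1.
\]
So Lemma \ref{l:corona}, applied to the tree of all subcubes of $Q_0$, gives the partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nested}]
Choose $\sigma\in\Sigma$ ending in $j$, and let $i_0=\sigma_m$. By \eqref{average}, condition \eqref{nestedtest} holds for $\Theta$ with constant $2A$.

Apply Lemma \ref{l:corona} to the subcubes of $Q_0$, with the sets that Lemma \ref{l:stop} assigns to $b[\sigma_1;P]$. In each resulting tree, with top $Q_1$, repeat with $b[\sigma_1,\sigma_2;Q_1,P]$, and so on, for a total of $m-1$ steps. We obtain trees whose tops have total measure $\less\mu(Q_0)$. Each such tree $\T$ comes with a chain $Q_1\supset\dots\supset Q_{m-1}$ and functions $b_i$, $i\neq i_0,j$, satisfying $|\av{b_i}_R|\geq1/2$ and $\av{|b_i|^{q_i}}_R\less1$ for $R\in\T$. (If $m=1$, then $\T$ consists of all subcubes of $Q_0$.)

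For $P\in\T$ define a tuple $f$ by
\[
f_i=b_i1_P\quad(i\neq i_0,j),\qquad f_{i_0}=b[\sigma_1,\dots,\sigma_m;Q_1,\dots,Q_{m-1},P].
\]
Then $\av{|\Theta^jf|^{q_j'}}_P\less1$. Take the set that Lemma \ref{l:stop} assigns to $f_{i_0}$. By the maximal inequalities and Proposition \ref{p:rough}, it has a subset $G_P$ of at least half its measure on which
\[
\M f(x)+\N_P^1f(x)+\sup_{x\in R\subset P}\av{|\Theta^jf|^{q_j'}}_R\less1.
\]
Let $R\in\T$ with $R\subset P$ contain $x\in G_P$. We claim that $|V_{P,R}f(x)|\less1$. Then $|U_{P,R}f|\less1$, and a last application of Lemma \ref{l:corona} gives admissible trees.

Let $b^*=b[\sigma_1,\dots,\sigma_{m-1},j;Q_1,\dots,Q_{m-1},R]$. Take $0\leq\chi\leq1_{R(c)}$ with $\chi=1$ on $R(2c)$ and with Lipschitz constant at most $1/(c\ell(R))$ on $R$. For small fixed $c$, \eqref{L2} and H\"older's inequality give $|\av{\chi b^*}_R|\geq1/2$. Integrating \eqref{tail1} against $\chi b^*$, we find
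\[
|V_{P,R}f(x)|\less1+|\av{\chi b^*\,\Theta^jf}_R|+|\av{\chi b^*\,\Theta^j(f1_R)}_R|.
\]
The middle term is bounded, by H\"older's inequality. The last term is $\mu(R)^{-1}$ times the absolute value of $\Lambda$, evaluated with $\chi b^*$ in slot $j$ and $f_i1_R$ in the other slots. If we move the factor $\chi$ from slot $j$ to slot $i_0$, this value of $\Lambda$ becomes $O(\mu(R))$. This follows from \eqref{nestedtest} for the exchanged ordering and the chain $Q_1,\dots,Q_{m-1},R$.

It remains to bound the error made in moving $\chi$. The scales $k\leq k(R)$ contribute $O(\mu(R))$, by \eqref{coarse}. For $k>k(R)$ we have $|\chi(y_j)-\chi(y_{i_0})|\less2^{k(R)-k}$ when $y\in R^{m+1}$ lies in the support of $K_k$. H\"older's inequality for $|K_k|\,d\mu^{m+1}$, whose marginals are $\less\mu$, bounds this contribution by
\[
C2^{k(R)-k}\|b^*\|_{q_j}\prod_{i\neq j}\|f_i1_R\|_{q_i}\less2^{k(R)-k}\mu(R).
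\]
Summing over $k$ proves the claim.
\end{proof}

\subsection{The Global Theorem}

\begin{proof}[Proof of Theorem \ref{t:global} for Dini moduli]
Suppose that $T$ is bounded, and take all $p_i=m+1$. Weak boundedness follows from H\"older's inequality. The $BMO$ conditions follow from the usual splitting into local and distant parts (see \cite{GT}), in which the distant part is controlled by $\sum\omega(2^{-k})$.

For the converse we first verify the hypotheses of Theorem \ref{t:local} with the test functions $b_i1_Q$. Smooth the indicator of the subcube given by para-accretivity. For each cube $R$ this gives $\phi^i_R\in C_0^\infty(R)$ with $\int b_i\phi_R^i=1$ and $|\partial^\alpha\phi_R^i|\less_\alpha\ell(R)^{-n-|\alpha|}$. So (ii) holds for any $G$.

By symmetry it suffices to check (iii) for $j=0$. Write $\phi_R=\phi_R^0$ and $b=(b_1,\dots,b_m)$. Let $\zeta_R$ be a smooth cutoff adapted to $R$ with $1_{2R}\leq\zeta_R\leq1_{3R}$, and abbreviate $\B(f;\zeta)=\B(f,\zeta,\dots,\zeta)$. Suppose that $f\in C_0^\infty(R)$, $x\in R$, and $\zeta\in C_0^\infty$ with $1_{2R}\leq\zeta\leq1$. Telescoping, the kernel representation, and the Dini condition give
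\begin{multline}\label{freeze}
\B(f;\zeta)-\B(f;\zeta_R)=O(\|f\|_1)\\
+\Big(\int b_0f\Big)\int K(x,y_1,\dots,y_m)\Big(\prod_{i=1}^m\zeta(y_i)-\prod_{i=1}^m\zeta_R(y_i)\Big)\prod_{i=1}^mb_i(y_i)\,dy_i.
\end{multline}
Let $R\subset Q$ be dyadic. Apply \eqref{freeze} on $Q$ with $f=\phi_R-\phi_Q$ and $\zeta=\eta_r$, and let $r\to\infty$. Since $\int b_0f=0$,
\[
|\B(\phi_R-\phi_Q;\zeta_Q)|\less1+\av{|\beta-\av\beta_Q|}_R.
\]
Weak boundedness gives $|\B(\phi_Q;\zeta_Q)|+|\B(\phi_R;\zeta_R)|\less1$. Now apply \eqref{freeze} on $R$ with $f=\phi_R$, $\zeta=\zeta_Q$, and $x\in R\cap\frac12Q$. The last integral differs from $T^0_{\ell(R)}(b1_Q)(x)$ by $O(1)$, because the integrands differ only where $D\approx\ell(R)$ or $D\approx\ell(Q)$. Every truncation of $b1_Q$ at $x$ is within $O(1)$ of one of these. Hence
\[
T^0_\sharp(b1_Q)(x)\less1+\sup_{x\in R\subset Q}\av{|\beta-\av\beta_Q|}_R\qquad(x\in\tfrac12Q).
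\]
The right side is bounded on half of $\frac12Q$. By Theorem \ref{t:local}, $T_\sharp^0$ is bounded.

It remains to compare $T$ with its truncations. Let $f_0,\dots,f_m\in C_0^\infty$ and $g=(b_1f_1,\dots,b_mf_m)$. Take a smooth partition of unity $\chi_R$ adapted to the cubes $2R$, where $R$ runs over a grid of side $t$ with centers $x_R$. By the kernel representation,
\begin{multline*}
\B(f_0\chi_R,f_1,\dots,f_m)-\B(f_0\chi_R,f_1\zeta_{2R},\dots,f_m\zeta_{2R})\\
=\int b_0f_0\chi_R\big(T^0_tg+O(\M g)\big).
\end{multline*}
By weak boundedness, the second term on the left is $O(t^n\prod_{i=0}^m(|f_i(x_R)|+C_ft))$. Sum over the $O(t^{-n})$ cubes with $f_0\chi_R\neq0$, and let $t\to0$. The Riemann sums converge to $\int\prod_{i=0}^m|f_i|\less\int|f_0|\M g$. Therefore
\[
|\B(f_0,\dots,f_m)|\less\int|f_0|\,(T_\sharp^0g+\M g).
\]
So $Tg$ is a function, and $|Tg|\less T_\sharp^0g+\M g$ almost everywhere. Since $b_iC_0^\infty$ is dense in $L^{p_i}$, the operator extends as claimed.
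\end{proof}

\section{Accretive Functions and Sharpness of the Dini Condition}\label{s:app}

We first give a consequence of Theorem \ref{t:local} for general $\mu$ whose hypotheses involve only Euclidean cubes.

\begin{proposition}\label{p:accretive}
Let $K$ be as in Theorem \ref{t:local}, and let $s>0$. Suppose that for each $j$ there is a tuple $b=(b_i)_{i\neq j}$ of bounded functions with the following property. For every Euclidean cube $I$ we have $|\int_Ib_i\,d\mu|\gtrsim\mu(I)$, and there is a cube $I'$ with $2I\subset I'\subset4I$ and
\begin{equation}\label{MVtest}
\int_{I'}\big(T^j_\sharp(b1_{I'})\big)^sd\mu\less\mu(5I').
\end{equation}
Then the conclusion of Theorem \ref{t:local} holds.
\end{proposition}

\begin{proof}
Let $R$ be a lattice cube, and fix $c$ with $\mu(R(c))\geq\mu(R)/2$. Cover $R(c)$ by boundedly many small Euclidean cubes. One of them, $I_R$, has side $\approx\ell(R)$ and satisfies $\mu(I_R)\gtrsim\mu(R)$ and $20I_R\cap X\subset R$.

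Divide $2I_R\setminus I_R$ into $N$ concentric shells of equal width. One shell has measure at most $\mu(R)/N$. Let $\phi$ be a Lipschitz cutoff that falls from $1$ to $0$ across that shell. For large fixed $N$ we have $|\av{\phi b_i}_R|\gtrsim1$. So each $b_i$ is nondegenerate on every lattice cube.

Given a lattice cube $Q$, let $I'$ correspond to $I_Q$. The size estimate gives $T_\sharp^j(b1_Q)\leq T^j_\sharp(b1_{I'})+C$ on $I_Q$. Since $\mu(5I')\leq\mu(Q)$, it follows from \eqref{MVtest} that $T^j_\sharp(b1_Q)\less1$ on half of $I_Q$. Now apply Theorem \ref{t:local}.
\end{proof}

For $m=2$, the weak type testing conditions of \cite[Theorem 1.1]{MV} imply \eqref{MVtest}, for some $s>0$, on cubes with small boundary. This is proved in \cite[Chapter 2]{MV} without using weak boundedness. Such a cube exists between $2I$ and $4I$ by \cite[Lemma 9.43]{Tol}. On bounded functions, the truncations of \cite{MV} differ from ours by $O(1)$. So that theorem follows from Proposition \ref{p:accretive}, and its weak boundedness hypothesis can be dropped.

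Finally, we prove the last assertion of Theorem \ref{t:global}.

\begin{proposition}
Let $\omega$ be a modulus with $\sum_k\omega(2^{-k})=\infty$, and let $m,n\geq1$. There is an $m$-linear singular integral operator on $\R^n$ with an $\omega$-kernel that has the weak boundedness property and satisfies $T^{*j}(1,\dots,1)=0$ in $BMO$ for all $j$, but is unbounded for every choice of exponents in \eqref{Holder}.
\end{proposition}

\begin{proof}
Let $\Phi\geq0$ be smooth on $\R^{mn}$, supported in $\{1<|z|<2\}$, with integral $1$. Fix a unit vector $a=(a_1,\dots,a_m)\in\R^{mn}$. With $z=(y_1-y_0,\dots,y_m-y_0)$, put
\[
K(y)=e^{\mathrm ia\cdot z}\sum_{k\geq1}\omega(2^{-k})2^{-kmn}\Phi(2^{-k}z).
\]
This function is bounded, so it defines $T$ on $C_0^\infty$ by integration. The size estimate is clear. If $|z|\approx2^k$ and $|h|\leq|z|/2$, then replacing $z$ by $z+h$ changes $K$ by at most
\[
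C\min(1,|h|)\,\omega(2^{-k})2^{-kmn}\less\omega(2^{-k}|h|)2^{-kmn}.
\]
So $K$ is an $\omega$-kernel.

Apply $T^{*j}$ to functions supported in a ball of radius $r$, with $|f_i|\less1$ and $|\nabla f_i|\less1/r$. With $y_j$ fixed, use $z$ as the variable of integration. If $2^k\leq r$, one integration by parts shows that the $k$th term is $O(2^{-k})$. If $2^k>r$, the size estimate and one integration by parts show that it is $O(\min(1,1/r)(r2^{-k})^{mn})$. So $T^{*j}f$ is uniformly bounded, which gives weak boundedness.

Now take all $f_i=\eta_r$ and let $r\to\infty$. Each term converges to a constant independent of $y_j$. By the same estimates, $T^{*j}(\eta_r,\dots,\eta_r)$ converges boundedly to a constant. Thus $T^{*j}(1,\dots,1)=0$ in $BMO$.

On the other hand, let $f_i(x)=e^{-\mathrm ia_i\cdot x}\eta_r(x)$. The oscillation cancels, and
\[
|Tf(x)|\geq\sum_{k\geq1,\ 2^{k+2}\leq r}\omega(2^{-k})\qquad\text{for }|x|\leq r/2.
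\]
Since $\prod_i\|f_i\|_{p_i}\approx r^{n/p}$ and the sum diverges as $r\to\infty$, the operator is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMV} E. Airta, H. Martikainen, and E. Vuorinen, \emph{Modern singular integral theory with mild kernel regularity}, arXiv:2006.05807.

\bibitem{AHMTT} P. Auscher, S. Hofmann, C. Muscalu, T. Tao, and C. Thiele, \emph{Carleson measures, trees, extrapolation, and $T(b)$ theorems}, Publ. Mat. \textbf{46} (2002).

\bibitem{AY} P. Auscher and Q. X. Yang, \emph{BCR algorithm and the $T(b)$ theorem}, Publ. Mat. \textbf{53} (2009).

\bibitem{AT} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{Chr} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990).

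\bibitem{CJ} M. Christ and J.-L. Journ\'e, \emph{Polynomial growth estimates for multilinear singular integral operators}, Acta Math. \textbf{159} (1987).

\bibitem{CP} J. M. Conde-Alonso and J. Parcet, \emph{Nondoubling Calder\'on-Zygmund theory: a dyadic approach}, J. Fourier Anal. Appl. \textbf{25} (2019).

\bibitem{Dav} G. David, \emph{Unrectifiable $1$-sets have vanishing analytic capacity}, Rev. Mat. Iberoamericana \textbf{14} (1998).

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on-Zygmund operators}, Ann. of Math. \textbf{120} (1984).

\bibitem{DJS} G. David, J.-L. Journ\'e, and S. Semmes, \emph{Op\'erateurs de Calder\'on-Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoamericana \textbf{1} (1985).

\bibitem{DM} G. David and P. Mattila, \emph{Removable sets for Lipschitz harmonic functions in the plane}, Rev. Mat. Iberoamericana \textbf{16} (2000).

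\bibitem{Davis} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. \textbf{8} (1970).

\bibitem{DYY} D. Deng, L. Yan, and Q. Yang, \emph{Blocking analysis and $T(1)$ theorem}, Sci. China Ser. A \textbf{41} (1998).

\bibitem{Fig} T. Figiel, \emph{Singular integral operators: a martingale approach}, in Geometry of Banach Spaces (Strobl, 1989), Cambridge Univ. Press, 1990.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on-Zygmund theory}, Adv. Math. \textbf{165} (2002).

\bibitem{GHO} A. Grau de la Herr\'an, J. Hart, and L. Oliveira, \emph{Multilinear local Tb for square functions}, arXiv:1210.0735.

\bibitem{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic representation and boundedness of nonhomogeneous Calder\'on-Zygmund operators with mild kernel regularity}, Michigan Math. J. \textbf{67} (2018).

\bibitem{Gun} R. F. Gundy, \emph{A decomposition for $L^1$-bounded martingales}, Ann. Math. Statist. \textbf{39} (1968).

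\bibitem{Hart} J. Hart, \emph{A bilinear T(b) theorem for singular integral operators}, J. Funct. Anal. \textbf{268} (2015).

\bibitem{HO} J. Hart and L. Oliveira, \emph{A note on a multilinear local $Tb$ theorem for Calder\'on-Zygmund operators}, arXiv:1509.06399.

\bibitem{HN} T. Hyt\"onen and F. Nazarov, \emph{The local $Tb$ theorem with rough test functions}, Adv. Math. \textbf{372} (2020); arXiv:1206.0907.

\bibitem{Lac} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017).

\bibitem{LM} M. T. Lacey and H. Martikainen, \emph{Local $Tb$ theorem with $L^2$ testing conditions and general measures: Calder\'on-Zygmund operators}, arXiv:1310.8531.

\bibitem{Ler} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016).

\bibitem{Li} K. Li, \emph{The $T1$ theorem under Dini regularity}, arXiv:2611.30870.

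\bibitem{MMT} H. Martikainen, M. Mourgoglou, and X. Tolsa, \emph{Improved Cotlar's inequality in the context of local $Tb$ theorems}, J. Funct. Anal. \textbf{274} (2018); arXiv:1512.02950.

\bibitem{MV} H. Martikainen and E. Vuorinen, \emph{Dyadic-probabilistic methods in bilinear analysis}, Mem. Amer. Math. Soc. \textbf{274} (2021); arXiv:1609.01706.

\bibitem{McM} A. McIntosh and Y. Meyer, \emph{Alg\`ebres d'op\'erateurs d\'efinis par des int\'egrales singuli\`eres}, C. R. Acad. Sci. Paris \textbf{301} (1985).

\bibitem{MMP} A. Merlo, M. Mourgoglou, and C. Puliatti, \emph{Local $Tb$ theorems with applications to the Neumann problem and caloric measure}, arXiv:2610.40135.

\bibitem{MT} M. Mirek and C. Thiele, \emph{A local $T(b)$ theorem for perfect multilinear Calder\'on-Zygmund operators}, Proc. Lond. Math. Soc. \textbf{114} (2017); arXiv:1506.01264.

\bibitem{NTV} F. Nazarov, S. Treil, and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003).

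\bibitem{Tol} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on-Zygmund Theory}, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
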